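\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\hil}{\mathcal H}
\newcommand{\JJ}{\mathbf J}
\newcommand{\pb}{\mathbf p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Stability and rigidity of the conformal collider bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conformal field theories on and near the boundary of the conformal collider bounds are studied, assuming the null-plane commutation relations of the energy flux. In three dimensions we prove that near-saturation of the bound for the stress tensor, or for any conserved current of integer spin, forces almost conserved currents of higher spin. Parity violation is allowed, and the estimate is explicit and independent of the central charge. A similar estimate holds in four dimensions near both extremal values of $a/c$. Moreover, in any dimension $d\ge3$ and for arbitrary operators, a state which saturates a collider bound consists of a bounded number of massless particles.
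\end{abstract}

\section{Introduction}

The energy which an excitation of a conformal field theory carries to infinity is non-negative in every direction. Hofman and Maldacena observed that this fact restricts three-point functions involving the stress tensor \cite{HM08}. In four dimensions it gives the bounds
\begin{equation}\label{ac}
\frac13\le\frac ac\le\frac{31}{18}
\end{equation}
on the anomaly coefficients. These \emph{collider bounds} have been extended to other dimensions \cite{BE10}, to parity-violating theories \cite{CDP17}, to interference between different operators \cite{CMT17} and to operators of higher spin \cite{CD18}. They follow from the averaged null energy condition \cite{FLPW16,HKT17}; see also \cite{HL16}. Free fields saturate them. In three dimensions the allowed region for the stress tensor is a disc. The free boson and the free fermion are opposite points of its boundary, and the rest of the boundary is swept out by Chern--Simons-matter theories at infinite $N$ \cite{CDP17}.

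One therefore expects a theory on the boundary to be free, and a theory near the boundary to be almost free. Much is known about the first statement. Zhiboedov showed that at the endpoints of (\ref{ac}) all energy correlators in states created by the stress tensor are those of a free field \cite{Zh14}. Meltzer showed that saturation of the Hofman--Maldacena bounds implies higher-spin symmetry \cite{Me19}. Such a symmetry forces the correlation functions of the stress tensor to be free \cite{MZ13a,AD16}. These arguments rest on the exact vanishing of certain matrix elements. In the opposite direction, Maldacena and Zhiboedov determined the three-point functions of large $N$ theories in which a slightly broken higher-spin symmetry is \emph{assumed} \cite{MZ13b}. To our knowledge the second statement, that is stability of the bounds, has remained open: no estimate is known which converts the distance from the boundary into an upper bound on anomalous dimensions in a general theory. In the present paper we prove such estimates.

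Let us state the result in three dimensions. In a linearly polarized state at rest, created by a conserved current of spin $s$, the mean energy flux in direction $\theta$ is proportional to
\begin{equation}\label{flux3}
1+\varrho\cos(2s\theta-\alpha).
\end{equation}
The angle $\alpha$ measures parity violation and the collider bound reads $\varrho\le1$. For the stress tensor, and $\varrho^2>17/30$, we show that the theory contains a primary operator of spin six and dimension $7+\gamma$ with
\begin{equation}\label{main3}
\gamma\,(11+\gamma)\le 34\,(\varrho^{-2}-1).
\end{equation}
Thus any lower bound on the anomalous dimensions at spin six shrinks the allowed disc. Theorem~\ref{three}, which is our main result, gives the corresponding inequality for any integer $s\geq1$ and for an infinite sequence of spins. In four dimensions Theorem~\ref{four} shows that, near the endpoints of (\ref{ac}), there is a primary of spin four and dimension $6+\gamma$ with
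\begin{equation}\label{main4}
\gamma\le101\Big(\frac ac-\frac13\Big),\qquad\text{respectively}\qquad\gamma\le26\Big(\frac{31}{18}-\frac ac\Big).
\end{equation}
No large $N$ expansion or weak coupling is assumed, and the stress tensor need not be the only conserved current of spin two. We also obtain a rigidity statement for \emph{every} collider bound, in any dimension $d\ge3$: in a saturating state the energy arrives at finitely many points of the celestial sphere, and their number is at most the dimension of the multiplet (Theorem~\ref{particles}).

Our assumptions are listed in Definition~\ref{theory}. Apart from unitarity and positivity of the energy flux, they consist of the commutativity of energy detectors \cite{CTT17,KKSZ20} and one relation from the null-plane algebra of C\'ordova and Shao \cite{CS18}. In these references the relations are derived with the methods customary in conformal field theory, rather than from the Wightman axioms. We take them as hypotheses, and all our results depend on them.

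The argument is variational. On states at rest we consider the operator
\[
\W=\C-2\JJ^2+2(d-2),
\]
where $\C$ is the quadratic Casimir of the conformal group and $\JJ$ is the angular momentum. By the unitarity bounds it is non-negative in the sectors which concern us, and it vanishes on conserved currents. Applying a multipole moment of the energy flux to the state of a current, we obtain a trial vector of higher spin. Its mean value of $\W$ is controlled by a double commutator, which vanishes on events consisting of two back-to-back particles and is small near the collider bound. The use of a double commutator in this way goes back to the Thomas--Reiche--Kuhn sum rule and to Feynman's treatment of excitations in helium \cite{Fe54}; for its formulation in terms of local currents see \cite{DS68}. Our identity is a relative of the superconvergence sum rules of \cite{KKSZ20}. The observation that positivity of multi-point energy correlators confines their support is taken from \cite{Zh14}.

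The paper has two parts. Section~\ref{general} is valid in any dimension $d\geq 3$. After the preliminaries in Subsections~\ref{prelim} and \ref{rest}, we state the sum rule in Subsection~\ref{sumrule}. Its proof is deferred to Appendix~\ref{appA}. Subsection~\ref{content} determines the particle content of saturating states. Section~\ref{spin} concerns three and four dimensions. The operator $\W$ is analysed in Subsection~\ref{defect}, the stability estimates are proved in Subsections~\ref{d3} and \ref{d4}, and exact saturation is discussed in Subsection~\ref{exact}. A computation with spin-two polarizations is given in Appendix~\ref{appB}. Section~\ref{outlook} lists the questions which remain.

\section{Energy flux in conformal field theory}\label{general}

\subsection{Preliminaries}\label{prelim}

We work in Minkowski space of dimension $d\ge3$ and signature $(+,-,\dots,-)$. The self-adjoint generators of the conformal group are denoted by $P^\mu$, $M^{\mu\nu}$, $D$, $K^\mu$. They are normalized so that $P^0,K^0\ge0$ and
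\[
[a\cdot P,[K^\mu,a\cdot P]]=2\big(2a^\mu\,a\cdot P-a^2P^\mu\big)
\]
for any vector $a$. For a semibounded operator $X$ we write $X[\,\cdot\,,\cdot\,]$ for its closed form, and $X[\Phi]=X[\Phi,\Phi]$. Since $\pm K^a\le K^0$, all $K^\mu$ define forms on the form domain of $K^0$. Let $\Q$ be the space of vectors in this form domain which also belong to the domains of $M^{\mu\nu}$ and $D$, and whose energy-momentum support is a compact subset of the open forward cone $V_+$.

The energy flux in direction $n\in S^{d-2}$ is given formally by $\lim_{r\to\infty}r^{d-2}\int dt\,n_aT^{0a}(t,rn)$. We smear it with a real continuous function $f$ on the sphere. To display Lorentz covariance, we label the result $\E[\phi]$ by the function $\phi(p)=p^0f(\pb/p^0)$ on the forward null cone, which is homogeneous of degree one. For smooth $\phi$ we set
\begin{equation}\label{Gamma}
\Gamma^\mu\phi=2\phi\,\partial^\mu\phi-p^\mu\,\partial_\nu\phi\,\partial^\nu\phi .
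\end{equation}
This function on the null cone does not depend on the homogeneous extension of $\phi$ used to compute it. The extension $\phi=|\pb|f(\pb/|\pb|)$ gives $\Gamma^0\phi=p^0(f^2+|\nabla f|^2)$.

\begin{definition}\label{theory}
A conformal theory with energy flux consists of a unitary positive energy representation $U$ of the universal covering of the conformal group on a Hilbert space $\hil$, and of self-adjoint operators $\E[\phi]$, with the following properties:
\begin{enumerate}
\item (spectrum) $\hil=\mathbb C\Omega\oplus\bigoplus_X\hil_X$ is a countable sum of irreducible representations, labelled by the primary operators $X$.
\item (positivity and commutativity) The $\E[\phi]$ commute strongly, depend linearly on $\phi$, and are non-negative for $\phi\ge0$.
\item (covariance) $\E[p^\mu]=P^\mu$, and $U(\Lambda)\E[\phi]U(\Lambda)^*=\E[\phi\circ\Lambda^{-1}]$ for any Lorentz transformation or dilatation $\Lambda$ of momentum space.
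\item (light-ray commutator) For smooth $\phi$ we have $\E[\phi]\Q\subset\Q$ and, in the sense of forms on $\Q$,
\begin{equation}\label{dc}
\big[\E[\phi],[K^\mu,\E[\phi]]\big]=2\,\E[\Gamma^\mu\phi].
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}
Positivity in property 2 is the averaged null energy condition. Property 4 is the null-plane algebra, transported to null infinity. On a null plane $u=0$, with generators parametrized by $v$, let $e(f)$ and $\mathcal N(Y)$ be the integrals of $T_{vv}$ and $T_{vi}$ against a function and a vector field in the transverse variables. Conservation of $T$ expresses $[P_u,e(f)]$ by $\mathcal N(\nabla f)$, and by \cite{CS18} the operator $\mathcal N(Y)$ acts on $e(f)$ by differentiating $f$ along $Y$. Hence
\[
[e(f),[P_u,e(f)]]=e(|\nabla f|^2).
\]
An inversion maps the plane to null infinity and $P_u$ to a null component of $K^\mu$. The last equation becomes this component of (\ref{dc}), and null vectors span Minkowski space. In free theories $\E[\phi]$ is the second quantization of multiplication by $\phi$, and (\ref{dc}) says that the one-particle operator $K^0$ has principal part $-|\pb|\Delta_\pb$.
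\end{remark}

\subsection{The rest frame}\label{rest}

Lorentz transformations and dilatations act transitively on $V_+$. Hence the spectral subspace of $V_+$ is a direct integral of copies of a single Hilbert space
\[
\F=\bigoplus_X\F_X,
\]
the space of states of momentum $(1,\mathbf 0)$. Each $\F_X$ is finite dimensional. As a representation of the rotation group it is contained in the Lorentz representation carried by $X$. We call a vector in $\F$ \emph{finite} if it has finitely many non-zero components. The Casimir operator
\begin{equation}\label{cas}
\C=\tfrac12M_{\mu\nu}M^{\mu\nu}-D^2+\tfrac12(P_\mu K^\mu+K^\mu P_\mu)
\end{equation}
acts on $\F_X$ as the number $\Delta(\Delta-d)+C_X$. Here $\Delta$ is the dimension of $X$ and $C_X\geq0$ is the Casimir of its Lorentz representation. In particular $\C\ge-d^2/4$. The Casimir of the rotation group is denoted by $\JJ^2$.

The operators $\E[\phi]$ commute with $P^\mu$, so they are decomposable. By covariance they are determined by their action on $\F$, which we denote by $\E(f)$. These are bounded commuting operators. They are non-negative for $f\ge0$, covariant under rotations, and satisfy
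\begin{equation}\label{bary}
\E(1)=1,\qquad\E(n_a)=0,\quad a=1,\dots,d-1 .
\end{equation}
By the spectral theorem we may regard $\E$ as a random probability measure on $S^{d-2}$ with barycentre zero, whose law depends on the state. We write $\E^r$ for its $r$-fold product.

Let $R\subset\F$ be a finite dimensional, rotation invariant space of finite vectors. The \emph{energy matrix} $E(n)\ge0$ on $R$ is defined by
\[
(\Psi|\E(f)\Psi')=\int dn\,f(n)\,(\Psi|E(n)\Psi'),\qquad\Psi,\Psi'\in R,
\]
where $dn$ is the normalized invariant measure. It exists and is real analytic in $n$ by covariance. All the collider bounds mentioned in the Introduction are instances of $E(n)\ge0$. We will also use the measures $G_r$ on $(S^{d-2})^r$, with values in non-negative operators on $R$, given by
\begin{equation}\label{Gr}
\Big(\Psi\Big|\int g\,dG_r\,\Psi'\Big)=\frac1{\dim R}\Big(\Psi\Big|\int g\,d\E^r\,\Psi'\Big).
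\end{equation}
Every one-point marginal of $G_r$ equals $E(n)\,dn/\dim R$.

\begin{definition}
We say that $R$ saturates the collider bound if it is spanned by the kernels $\K_n=\ker E(n)$, $n\in S^{d-2}$, and $R\ne\{0\}$. We say that $R$ consists of at most $k$ particles if, in every state from $R$, the support of $\E$ has at most $k$ points almost surely.
\end{definition}

If the energy matrix of some space is singular, then the span of its kernels saturates the collider bound in this sense.

\subsection{A sum rule for the Casimir operator}\label{sumrule}

Let $g$ be a real smooth function on $(S^{d-2})^r$ and let $F=\int g\,d\E^r$. The first variation of $F$ is the random function
\begin{equation}\label{var}
f_F(n)=\sum_{i=1}^r\int g(n_1,\dots,n_{i-1},n,n_{i+1},\dots,n_r)\prod_{l\ne i}\E(dn_l).
\end{equation}
With it we associate the vector field $v_F=f_F\,n+\nabla f_F$, with values in $\mathbb R^{d-1}$. For $F=\E(f)$ we simply have $f_F=f$. For any such vector field $v$ we define
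\begin{align}
A(v)&=\E(|v|^2)-|\E(v)|^2-\E(n\cdot v)^2,\label{A}\\
B(v)&=\sum_{a<b}\E(n_av_b-n_bv_a)^2.\label{B}
\end{align}
By (\ref{bary}), the coordinate unit vectors and the field $n$ are orthonormal in $L^2(\E;\mathbb R^{d-1})$. Thus $A(v)$ is the squared distance of $v$ from the fields $\mathbf a+c\,n$, where $\mathbf a\in\mathbb R^{d-1}$ and $c\in\mathbb R$. In particular $A(v)\ge0$. The following identity, proved in Appendix~\ref{appA}, is the tool on which the rest of the paper relies.

\begin{theorem}\label{sum}
Let $\Psi\in\F$ be finite and let $F$ be as above. Then $F\Psi$ belongs to the form domains of $\C$ and $\JJ^2$, and
\begin{align}
\C[F\Psi]&=\re(F^2\Psi|\C\Psi)+\big(\Psi\big|(A(v_F)+B(v_F))\Psi\big),\label{sumC}\\
\JJ^2[F\Psi]&=\re(F^2\Psi|\JJ^2\Psi)+\big(\Psi\big|B(v_F)\Psi\big).\label{sumJ}
\end{align}
\end{theorem}

\subsection{Particle content of saturating states}\label{content}

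Suppose that $F\Psi=0$. Then (\ref{sumC}) gives $A(v_F)=0$ almost surely in the state $\Psi$. Thus any constraint which holds almost surely can be differentiated. (This is a simple instance of the energy image density property of Dirichlet forms \cite{BH91}.) It leads to the following theorem.

\begin{theorem}\label{particles}
Let $d\ge3$ and let $R$ saturate the collider bound. Let $k\le\dim R$ be such that $\K_{n_1}+\dots+\K_{n_k}=R$ for some directions $n_1,\dots,n_k$. Then $R$ consists of at most $k$ particles.
\end{theorem}

\begin{proof}
Throughout, `almost surely' refers to all states from $R$. Let $\Pi_n$ be the orthogonal projection on $\K_n$ and set
\[
h_0(n_1,\dots,n_k)=\det(\Pi_{n_1}+\dots+\Pi_{n_k}).
\]
This function is real analytic and not identically zero. Since $\tr(\Pi_nE(n))=0$, we have $\int\tr(\sum_i\Pi_{n_i}\,dG_k)=0$. The density of $G_k$ with respect to $\tr G_k$ is a non-negative matrix of trace one, so $h_0=0$ almost everywhere for $\tr G_k$. By continuity, almost surely
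\begin{equation}\label{confine}
h_0=0\quad\text{on }(\supp\E)^k .
\end{equation}

Let $\mathcal I$ be the set of real analytic functions $h$ on $(S^{d-2})^k$ with the following property: almost surely, $h(n_1,\dots,n_k)=0$ whenever $n_1,\dots,n_{k+1}$ are distinct points of $\supp\E$. Then $h_0\in\mathcal I$. We claim that $\mathcal I$ is invariant under any rotation vector field $L$ acting on any one of the variables.

Let $h\in\mathcal I$, let $g_1,\dots,g_{k+1}$ be real smooth functions with disjoint supports, and set
\[
F=\int g_1(n_1)\cdots g_{k+1}(n_{k+1})\,h(n_1,\dots,n_k)\,d\E^{k+1}.
\]
Almost surely $F=0$ and $f_F=0$ on $\supp\E$. By (\ref{sumC}) we get $A(v_F)=0$, that is $v_F=\mathbf a+c\,n$ on $\supp\E$. Moreover $c=\E(n\cdot v_F)=\E(f_F)=0$. Hence $\nabla f_F=\mathbf a$ on $\supp\E$.

Suppose that $\supp\E$ meets the set $\{g_{k+1}\ne0\}$. On this set $f_F$ equals $g_{k+1}$ times $\int g_1\cdots g_k\,h\,d\E^k$, and the last integral is zero because $h\in\mathcal I$. Therefore $\mathbf a=0$. We integrate $Lf_F=0$ against $\E$ over $\supp g_i$, where $i\le k$. The term in which $L$ acts on $g_i$ vanishes, again because $h\in\mathcal I$. We are left with
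\[
\int g_1\cdots g_{k+1}\,(L_ih)\,d\E^{k+1}=0,
\]
where $L_i$ acts on the $i$-th variable. If $\supp\E$ does not meet $\{g_{k+1}\ne0\}$, this equation is trivial. Using a countable family of non-negative functions $g_l$ with small supports, we conclude that $L_ih\in\mathcal I$.

It follows that all derivatives of $h_0$ belong to $\mathcal I$. If $\supp\E$ had more than $k$ points with positive probability, then $h_0$ would vanish to infinite order at some point. Since $(S^{d-2})^k$ is connected, this would give $h_0=0$, which is a contradiction.
\end{proof}

\section{Higher-spin operators in three and four dimensions}\label{spin}

\subsection{Preliminaries}\label{defect}

From now on $d=3$ or $d=4$. The operator
\begin{equation}\label{W}
\W=\C-2\JJ^2+2(d-2)
\end{equation}
on $\F$ is diagonal with respect to the primaries and to the rest-frame spin $j$. Only integer $j$ will occur. We recall the unitarity bounds \cite{Ma77,Mi98}. In three dimensions a primary of spin $\ell\ge1$ has $\Delta\ge\ell+1$. In four dimensions a primary of Lorentz type $(j_1,j_2)$ has $\Delta\ge j_1+j_2+2$ if $j_1j_2\neq0$, and $\Delta\ge j_1+j_2+1$ otherwise. A symmetric traceless primary of spin $\ell\geq1$ is a conserved current if and only if $\Delta=\ell+d-2$. In that case $\F_X$ contains only $j=\pm\ell$ for $d=3$, and only spin $j=\ell$ for $d=4$.

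\begin{lemma}\label{pos}
(a) Let $d=3$ and let $X$ have spin $\ell\geq1$ and dimension $\ell+1+\gamma$. On vectors in $\F_X$ of angular momentum $j$, where $|j|\le\ell$,
\begin{equation}\label{W3}
\W=\gamma(2\ell-1+\gamma)+2(\ell^2-j^2).
\end{equation}
In particular $\W\ge0$ on all vectors in $\F$ with $j\ne0$.

(b) Let $d=4$. Then $\W\ge0$ on $\F$. If $\W<1$ on a vector in $\F_X$ of spin $j\ge3$, then $X$ is symmetric traceless of spin $j$, and $\W=\gamma(2j+\gamma)$ with $\gamma=\Delta-j-2$.

(c) In both cases $\W=0$ on the states of a conserved symmetric traceless current.
\end{lemma}

\begin{proof}
For $d=3$ we have $\C=\Delta(\Delta-3)+\ell(\ell+1)$ and $\JJ^2=j^2$, which gives (a). For $d=4$ we have $\C=\Delta(\Delta-4)+2j_1(j_1+1)+2j_2(j_2+1)$ and $\JJ^2=j(j+1)$. With $\ell=j_1+j_2\ge j$ this gives
\[
\W=\big[(\Delta-2)^2-\ell^2\big]+(j_1-j_2)^2+2\big[\ell(\ell+1)-j(j+1)\big].
\]
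If $j_1j_2\ne0$, all three terms are non-negative, and $\W<1$ forces $j_1=j_2$ and $\ell=j$. If $j_1j_2=0$, then $j=\ell$ and $\W=(\Delta-2)^2$, which is at least $4$ for $j\ge3$. Part (c) follows from these formulas.
\end{proof}

Let $\Psi$ be a state of a conserved current and let $f$ be real and smooth. Combining (\ref{sumC}), (\ref{sumJ}) and Lemma~\ref{pos}~(c), we obtain
\begin{equation}\label{sumW}
\W[\E(f)\Psi]=\big(\Psi\big|(A(v)-B(v))\Psi\big),\qquad v=fn+\nabla f .
\end{equation}
Dropping the term $-|\E(v)|^2$ in (\ref{A}), we get the estimate
\begin{equation}\label{estW}
\W[\E(f)\Psi]\le\Big(\Psi\Big|\Big\{\E(f^2+|\nabla f|^2)-\E(f)^2-\sum_{a<b}\E(L_{ab}f)^2\Big\}\Psi\Big),
\end{equation}
where $L_{ab}$ are the rotation vector fields. We will repeatedly use the following elementary fact. If $\Phi\ne0$ has definite spin and $\W[\Phi]\le b\|\Phi\|^2$, then $\W\le b$ on at least one non-zero component of $\Phi$ in some $\F_X$. For $\Phi=\E(f)\Psi$ this primary $X$ has a non-zero three-point function with the stress tensor and the current.

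\subsection{Stability in three dimensions}\label{d3}

Let $d=3$ and fix a conserved current of integer spin $s\ge1$. Its states are spanned by unit vectors $\Psi_{\pm}$ with $j=\pm s$. We parametrize the circle by $\theta$ and set $E_m=\E(e^{im\theta})$. These are commuting normal operators with $E_m^*=E_{-m}$ and $\|E_m\|\le1$. The orientation is chosen so that $E_m$ raises $j$ by $m$. The only dynamical entry of the energy matrix is $(\Psi_-|E_{-2s}\Psi_+)$. Its modulus
\begin{equation}\label{rho}
\varrho=|(\Psi_-|E_{-2s}\Psi_+)|\le1
\end{equation}
is the parameter in (\ref{flux3}), and the eigenvalues of $E(n)$ are $1\pm\varrho$.

\begin{theorem}\label{three}
Let $r\ge1$ be an integer such that $\varepsilon:=r^2(1-\varrho^2)<1$, and set $j=(2r+1)s$. Then the theory contains a primary of spin $\ell\ge j$ and dimension $\ell+1+\gamma$ such that
\begin{equation}\label{bound3}
\gamma(2\ell-1+\gamma)+2(\ell^2-j^2)\le2(1+4r^2s^2)\,\frac{\varepsilon}{1-\varepsilon}.
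\end{equation}
\end{theorem}

\begin{proof}
Let $m=2rs$. We apply (\ref{estW}) to $f=\cos m\theta$ and $f=\sin m\theta$, with $\Psi=\Psi_+$, and add the results. Since $\E(\cos m\theta)^2+\E(\sin m\theta)^2=E_m^*E_m$, the parallelogram law gives
\begin{equation}\label{pair}
\W[E_m\Psi_+]+\W[E_{-m}\Psi_+]\le2(1+m^2)\big(1-\|E_m\Psi_+\|^2\big).
\end{equation}
The vector $E_{-m}\Psi_+$ has angular momentum $s-m\ne0$. By Lemma~\ref{pos}~(a) the second term on the left is non-negative and can be omitted.

To estimate the norm, we note that
\[
1-E_m^*E_m=\int\big(1-\cos m(\theta-\theta')\big)\,\E(d\theta)\E(d\theta').
\]
The inequality $1-\cos rx\le r^2(1-\cos x)$ and definition (\ref{rho}) give
\[
1-\|E_m\Psi_+\|^2\le r^2\big(1-\|E_{-2s}\Psi_+\|^2\big)\le r^2(1-\varrho^2)=\varepsilon .
\]
Thus $\Phi=E_m\Psi_+$ is a non-zero vector of angular momentum $j$ which satisfies
\[
\W[\Phi]\le2(1+m^2)\frac{\varepsilon}{1-\varepsilon}\,\|\Phi\|^2 .
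\]
The claim now follows from (\ref{W3}).
\end{proof}

\begin{corollary}\label{cor3}
(a) If the stress tensor has $\varrho^2>17/30$, then there is a primary of spin six with $\gamma(11+\gamma)\le34(\varrho^{-2}-1)$.

(b) If a conserved current of spin one has $\varrho^2>5/12$, then there is a primary of spin three with $\gamma(5+\gamma)\le10(\varrho^{-2}-1)$.
\end{corollary}

\begin{proof}
Take $r=1$. In case (a) the right-hand side of (\ref{bound3}) is smaller than $26=2(7^2-6^2)$, and in case (b) it is smaller than $14=2(4^2-3^2)$. Hence $\ell=j$.
\end{proof}

\begin{remark}
For the critical Ising model the numerical bootstrap gives $\varrho\approx0.972$ \cite{Ch25}. Part (a) then yields $\gamma\le0.18$ at spin six, while the numerical value is $\gamma\approx0.028$ \cite{SD17}. In the $1/N$ expansion of the critical $O(N)$ model $\gamma$ is of order $1/N$ and $1-\varrho=O(1/N)$. Thus the linear dependence on $1-\varrho$ is of the right order.
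\end{remark}

\subsection{Stability in four dimensions}\label{d4}

Let $d=4$ and let $R$ be the five-dimensional space of states of the stress tensor. Let $P_n^{(\lambda)}$, $\lambda=0,1,2$, be the projection in $R$ on helicities $\pm\lambda$ along $n$. The numbers
\[
w_\lambda=\tfrac15\tr\big(P_n^{(\lambda)}E(n)\big)
\]
are non-negative, do not depend on $n$, and add up to one. The stress tensor three-point function is a linear combination of those of a free scalar, fermion and vector, and $w_0,w_1,w_2$ are their respective shares in $c$ \cite{HM08}. Consequently
\begin{equation}\label{acw}
\frac ac=\frac13\,w_0+\frac{11}{18}\,w_1+\frac{31}{18}\,w_2 .
\end{equation}

Let $f_1,\dots,f_5$ be a real basis of the spherical harmonics of degree two with $\sum_\alpha f_\alpha(n)f_\alpha(n')=P_2(n\cdot n')$, where $P_2$ is the Legendre polynomial. We declare this basis orthonormal. Let $f_+$ and $\Psi_+\in R$ be unit highest weight vectors, and let $\vartheta$ be the angle between $n$ and $n'$. The next lemma is proved in Appendix~\ref{appB}.

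\begin{lemma}\label{hel}
(a) For $\lambda=0$ and $\lambda=2$ we have $(1-P^{(\lambda)}_n)+(1-P^{(\lambda)}_{n'})\ge\frac12\sin^2\vartheta$.

(b) $(\Psi_+|\E(|f_+|^2)\Psi_+)=\frac27w_0+\frac5{21}w_1+\frac5{42}w_2\ge\frac5{42}$.
\end{lemma}

\begin{theorem}\label{four}
Let $\delta=1-w_0$ or $\delta=1-w_2$, and suppose that $\delta\le1/250$. Then the theory contains a symmetric traceless primary of spin four and dimension $6+\gamma$ such that
\begin{equation}\label{bound4}
\gamma(8+\gamma)\le\frac{196\,\delta}{1-26\,\delta}.
\end{equation}
In particular $\gamma\le28\,\delta$.
\end{theorem}

\begin{remark}
By (\ref{acw}) we have $1-w_0\le\frac{18}5(\frac ac-\frac13)$ and $1-w_2\le\frac9{10}(\frac{31}{18}-\frac ac)$. Thus the estimates (\ref{main4}) hold whenever $a/c$ lies within $10^{-3}$ of the respective endpoint.
\end{remark}

\begin{proof}
Set $S=\int\sin^2\vartheta\,\E(dn)\E(dn')$. This operator is rotation invariant, so it has the same expectation value $\langle S\rangle$ in all unit vectors from $R$. We integrate the inequality of Lemma~\ref{hel}~(a) against the measure $G_2$ from (\ref{Gr}) and take the trace. This gives $\frac12\langle S\rangle\le2\delta$, that is
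\begin{equation}\label{S}
\langle S\rangle\le4\delta .
\end{equation}

Next we sum (\ref{estW}) over the functions $f_\alpha$. We have $\sum f_\alpha^2=1$ and $\sum|\nabla f_\alpha|^2=6$. Moreover,
\[
\sum_\alpha\E(f_\alpha)^2=1-\tfrac32S,\qquad\sum_\alpha\sum_{a<b}\E(L_{ab}f_\alpha)^2=6\sum_\alpha\E(f_\alpha)^2 .
\]
Hence, for any unit vector $\Psi\in R$,
\begin{equation}\label{sum4}
\sum_\alpha\W[\E(f_\alpha)\Psi]\le\tfrac{21}2\langle S\rangle\le42\,\delta .
\end{equation}
The map $f\otimes\Psi\mapsto\E(f)\Psi$ intertwines the actions of the rotation group. Summing the left-hand side of (\ref{sum4}) over an orthonormal basis of $R$, we obtain the trace of the pull-back of $\W$ to the tensor product of two spin-two representations. This pull-back is non-negative by Lemma~\ref{pos}~(b). On the nine-dimensional subspace of spin four it is a multiple of the identity. For $\Phi=\E(f_+)\Psi_+$ we therefore get
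\begin{equation}\label{WPhi}
\W[\Phi]\le\tfrac59\cdot42\,\delta=\tfrac{70}3\,\delta .
\end{equation}

It remains to bound $\|\Phi\|$ from below. We have
\[
\E(f_+)^*\E(f_+)=\E(|f_+|^2)-\tfrac12\int|f_+(n)-f_+(n')|^2\,\E(dn)\E(dn').
\]
Since $f_+$ and $\overline{f_+}$ are orthonormal,
\[
2|f_+(n)-f_+(n')|^2\le\sum_\alpha\big(f_\alpha(n)-f_\alpha(n')\big)^2=3\sin^2\vartheta .
\]
By Lemma~\ref{hel}~(b) and (\ref{S}) it follows that $\|\Phi\|^2\ge\frac5{42}-3\delta$. Together with (\ref{WPhi}) this gives
\[
\W[\Phi]\le\frac{196\,\delta}{1-26\,\delta}\,\|\Phi\|^2 .
\]
For $\delta\le1/250$ the coefficient is at most $219\,\delta<1$. As $\Phi$ has spin four, the claim follows from Lemma~\ref{pos}~(b).
\end{proof}

\subsection{Exact saturation}\label{exact}

Finally, we combine Theorem~\ref{particles} with the sum rule. For the stress tensor the higher-spin symmetry obtained below is the subject of \cite{Me19}, and the back-to-back structure at the endpoints of (\ref{ac}) was found in \cite{Zh14}. We include these cases to show what the present method gives.

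\begin{theorem}\label{rigid}
Let $R$ be the space of states of a conserved current of spin $s$. Suppose that either

(a) $d=3$, $s\ge1$ is an integer and $\varrho=1$, with any angle $\alpha$, or

(b) $d=4$, the current is the stress tensor, and $w_2=0$ or $w_2=1$.

Then in every state from $R$ the flux $\E$ is almost surely of the form $\frac12(\delta_n+\delta_{-n})$. The theory contains conserved symmetric traceless currents of all spins $s+2,s+4,\dots$.
\end{theorem}

\begin{proof}
By (\ref{bary}), the first statement follows once we know that the support of $\E$ has at most two points. In case (a) the kernel $\K_n$ is a line in the two-dimensional space $R$, and it is not rotation invariant. So Theorem~\ref{particles} applies with $k=2$. If $w_2=1$, then (\ref{S}) with $\delta=0$ gives $\sin\vartheta=0$ on $(\supp\E)^2$.

Now let $w_2=0$, so that $\K_n$ contains the range of $P^{(2)}_n$. We identify $R$ with the symmetric traceless $3\times3$ matrices. Such a matrix is annihilated by $P^{(2)}_n$ if and only if its compression to the plane $n^\perp$ is a multiple of the identity. This condition is inherited by the real and imaginary parts. For a non-zero real traceless matrix it holds for at most two lines $\mathbb Rn$, since a quadric which is not a sphere has at most two planes of circular section through its centre. Thus $\K_{n_1}+\K_{n_2}+\K_{n_3}=R$ whenever $n_1,n_2,n_3$ lie on three different lines. By Theorem~\ref{particles} and (\ref{confine}), the support of $\E$ has at most three points and lies on at most two lines. Three points on two lines cannot carry a measure with barycentre zero and three positive weights. So there are two points.

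For $\E=\frac12(\delta_n+\delta_{-n})$ and $u=\frac12(v(n)-v(-n))$ we find
\[
A(v)=|u|^2-(n\cdot u)^2=B(v).
\]
Hence $\W[\E(f)\Psi]=0$ for all real smooth $f$ and all $\Psi\in R$, by (\ref{sumW}).

In case (a) let $m>s$ be even. Then $\W[E_m\Psi_+]+\W[E_{-m}\Psi_+]=0$. Both vectors have norm one and non-zero angular momentum. By Lemma~\ref{pos}~(a) each term vanishes, and there are conserved currents of spins $m+s$ and $m-s$.

In case (b) we have $\W\ge0$, so $\W\E(f)\Psi=0$ also for complex $f$. Let $f$ be a highest weight harmonic of even degree $m\ge2$. Then $\E(f)\Psi_+$ has spin $m+2$. Its squared norm is $(\Psi_+|\E(|f|^2)\Psi_+)$, which is positive because the zeros of $f$ have measure zero. Lemma~\ref{pos}~(b) gives a conserved current of spin $m+2$.
\end{proof}

\begin{remark}
Maldacena and Zhiboedov \cite{MZ13a} consider a unitary three-dimensional theory with a unique conserved current of spin two and with a conserved current of higher spin. They show that its stress tensor has the correlation functions of $N$ free bosons or $N$ free fermions. By their theorem and Theorem~\ref{rigid}~(a), a theory with a unique stress tensor and finite central charge can reach the boundary of the collider disc only at these two parity-invariant points. The remaining points of the boundary can only be approached, and (\ref{main3}) shows that along any such approach the anomalous dimension at spin six tends to zero.
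\end{remark}

\section{Conclusions and outlook}\label{outlook}

We have shown that the collider bounds are stable along their whole boundary in three dimensions, and at both extremal values of $a/c$ in four dimensions. Near these points a theory contains almost conserved higher-spin currents, with anomalous dimensions bounded linearly by the distance. In any dimension $d\geq 3$, exact saturation by arbitrary operators leaves only finitely many particles in the final state.

Several cases are not covered by the stability estimates. In four dimensions we have no estimate near a general boundary point of the triangle of the $w_\lambda$. Positivity of the two-point energy correlator does not force back-to-back events there. A quantitative form of Theorem~\ref{particles} seems to be the natural replacement. For $d\ge5$ the operator $\W$ can be negative on states of mixed symmetry, and these states would have to be controlled separately.

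It would also be desirable to derive property 4 of Definition~\ref{theory} from the Wightman axioms. For Theorems~\ref{three} and \ref{four} an upper bound on the double commutator, by the right-hand side of (\ref{dc}) in every timelike direction, is all that the variational argument needs.

\appendix

\section{Proof of Theorem~\ref{sum}}\label{appA}

We first identify the form of the Casimir operator on $\Q$. Note that $P^\mu\Q\subset\Q$, by properties 3 and 4 of Definition~\ref{theory}.

\begin{lemma}\label{form}
The space $\Q$ lies in the form domain of $\C$. For $\Phi,\Phi'\in\Q$,
\begin{align}
\C[\Phi,\Phi']={}&\tfrac12(M_{\mu\nu}\Phi|M^{\mu\nu}\Phi')-(D\Phi|D\Phi')\notag\\
&+\tfrac12K^\mu[P_\mu\Phi,\Phi']+\tfrac12K^\mu[\Phi,P_\mu\Phi'].\label{Cform}
\end{align}
\end{lemma}

\begin{proof}
The right-hand side is continuous in the norm given by
\[
\|\Phi\|^2+\sum\|M^{\mu\nu}\Phi\|^2+\|D\Phi\|^2+K^0[\Phi]+\sum K^0[P^\mu\Phi].
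\]
Both this norm and the right-hand side are diagonal in the decomposition $\bigoplus_X\hil_X$. The group of Lorentz transformations and dilatations acts strongly continuously in this norm, because it maps $K^0$ to comparable forms. Averaging over this group, we approximate any vector from $\Q\cap\hil_X$ by vectors with wave functions in $C_0^\infty(V_+;\F_X)$. These are smooth vectors for the conformal group, and for them (\ref{Cform}) is the definition (\ref{cas}). So (\ref{Cform}) holds in each $\hil_X$. The sum over $X$ converges absolutely, which proves the lemma.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{sum}.}
Let $F$ first be a real polynomial in the operators $\E[\phi]$ on $\hil$, with smooth $\phi$. Let $\phi_F$ be its first variation, defined as in (\ref{var}). It is a linear combination of the functions $\phi$, with coefficients in the commutative algebra generated by the flux operators.

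Let $Z$ be one of $M^{\mu\nu}$, $D$, and let $\hat Z$ be the corresponding vector field on the null cone. By covariance, $i[Z,F]=\pm\E[\hat Z\phi_F]$, and this operator commutes with $F$. Hence, for $\Phi\in\Q$,
\begin{equation}\label{Z}
\|ZF\Phi\|^2-\re(ZF^2\Phi|Z\Phi)=\big(\Phi\big|\E[\hat Z\phi_F]^2\Phi\big).
\end{equation}
This also proves (\ref{sumJ}): the same computation applies to rotations acting on $\F$, and to any smooth kernel $g$.

The bilinear map $(F,F')\mapsto[F,[K^\mu,F']]$ is symmetric, since $F$ and $F'$ commute, and it obeys the Leibniz rule in each argument. By (\ref{dc}) and polarization, it takes values in the commutative algebra when evaluated on the generators. It follows that
\[
[F,[K^\mu,F]]=2\,\E[\Gamma^\mu\phi_F]
\]
as forms on $\Q$. Since $F$ commutes with $P_\mu$, Lemma~\ref{form} and (\ref{Z}) give
\begin{equation}\label{global}
\C[F\Phi]-\re\C[F^2\Phi,\Phi]=(\Phi|\mathcal R_F\Phi),
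\end{equation}
where
\[
\mathcal R_F=\tfrac12\E[\hat M_{\mu\nu}\phi_F]\,\E[\hat M^{\mu\nu}\phi_F]-\E[\phi_F]^2+P_\mu\E[\Gamma^\mu\phi_F].
\]

We evaluate $\mathcal R_F$ at momentum $(1,\mathbf 0)$. For $\phi=|\pb|f(\pb/|\pb|)$ the gradient with respect to $\pb$ is $v=fn+\nabla f$. Rotations act on $\phi$ as $p_a\partial_b-p_b\partial_a$ and boosts as $|\pb|\partial_a$. Thus the first term of $\mathcal R_F$ is $B(v_F)-|\E(v_F)|^2$. The second is $-\E(n\cdot v_F)^2$ and the third is $\E(|v_F|^2)$. Altogether
\[
\mathcal R_F=A(v_F)+B(v_F)\quad\text{on }\F .
\]

It remains to pass from (\ref{global}) to a single fibre. We identify the fibre over $q\in V_+$ with $\F$ by a boost and a dilatation. Let $F$ be given by a kernel $g$ on $(S^{d-2})^r$ which is a finite sum of product functions. In the fibre over $q$ it acts as the operator $F^q$ with a transformed kernel $g^q$. The map $g\mapsto g^q$ is a linear homeomorphism of $C^\infty((S^{d-2})^r)$. As the expression for $\mathcal R_F$ is covariant, it acts in this fibre as $A(v_{F^q})+B(v_{F^q})$.

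We apply (\ref{global}) to the vectors $\Phi\in\Q$ with wave functions $\beta(q)\Psi$, where $\beta\in C_0^\infty(V_+)$. Both sides are integrals against $|\beta|^2$. So for almost every $q$ the vector $F^q\Psi$ lies in the form domain of $\C$, and (\ref{sumC}) holds for $F^q$. Now let $g$ run through a countable $\mathbb Q$-linear space of such kernels which is dense in $C^\infty((S^{d-2})^r)$. There is one $q$ for which (\ref{sumC}) holds for all of them. Thus (\ref{sumC}) holds on a dense $\mathbb Q$-linear space of kernels.

The right-hand side of (\ref{sumC}) is a quadratic form in $g$ which is continuous in the $C^1$ norm. If kernels from our dense space converge to $g$, then (\ref{sumC}), applied to their differences, shows that the corresponding vectors form a Cauchy sequence for the form of $\C$. This form is closed, so (\ref{sumC}) holds for $g$. \qed

\section{Proof of Lemma~\ref{hel}}\label{appB}

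For orthogonal projections $P,P'$ one has $\|P+P'\|\le1+\|PP'\|$. For part (a) it therefore suffices to show that
\[
\|P_n^{(\lambda)}P_{n'}^{(\lambda)}\|\le1-\tfrac12\sin^2\vartheta .
\]
For $\lambda=0$ the norm is $|P_2(\cos\vartheta)|=|1-\frac32\sin^2\vartheta|$, which obeys this bound. For $\lambda=2$, in suitable helicity bases, the product is the symmetric $2\times2$ matrix with diagonal entries $\cos^4(\vartheta/2)$ and off-diagonal entries $\sin^4(\vartheta/2)$. Its norm is their sum, which equals $1-\frac12\sin^2\vartheta$.

For part (b), let $\theta$ be the polar angle of $n$ with respect to the quantization axis and set $x=\cos^2(\theta/2)$. Under $dn$ the variable $x$ is uniformly distributed on $[0,1]$. The probability that $\Psi_+$ has helicity $\mu\in\{-2,\dots,2\}$ along $n$ is
\[
\binom4{2+\mu}x^{2+\mu}(1-x)^{2-\mu},
\]
and $|f_+(n)|^2=6x^2(1-x)^2$. By rotation invariance $E(n)$ is diagonal in $\mu$, with eigenvalues $5w'_\mu$, where $w_0'=w_0$ and $w'_\lambda+w'_{-\lambda}=w_\lambda$ for $\lambda=1,2$. Hence
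\[
(\Psi_+|\E(|f_+|^2)\Psi_+)=\sum_\mu w'_\mu\cdot30\binom4{2+\mu}\frac{(4+\mu)!\,(4-\mu)!}{9!}.
\]
The coefficients of $w_\mu'$ are $\frac27$, $\frac5{21}$ and $\frac5{42}$ for $|\mu|=0,1,2$, respectively. \qed

\end{document}
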